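# Robust a posteriori estimates and instance optimal adaptivity in the balanced norm for singularly perturbed reaction–diffusion problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the standard Galerkin method of arbitrary order for $-\varepsilon^2\Delta u+u=f$ in the balanced norm, in which boundary layers keep size one as $\varepsilon\to0$. On shape-regular simplicial meshes, we give an explicit estimator that is reliable and locally efficient in this norm, with constants independent of $\varepsilon$ and of the mesh sizes. It drives an adaptive method without coarsening that is instance optimal uniformly in $\varepsilon$, provided that the $L^2$-projection is $H^1$-stable. On the cube, we prove the same optimality for anisotropic refinement with unbounded aspect ratios. For smooth $f$, this method starts from a uniform mesh and attains the Bakhvalov order $N^{-p}$, without logarithmic factors, once the number $N$ of mesh hyperplanes exceeds a fixed multiple of $1+|\log\varepsilon|$. No compatibility conditions are needed. Shape-regular meshes, in contrast, need of the order of $\varepsilon^{1-d}$ elements to bring the error below a fixed constant.

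## 1 Introduction

Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz polytope, let $0<\varepsilon\le1$, and let $f\in H^1(\Omega)$, possibly depending on $\varepsilon$. We consider
$$-\varepsilon^2\Delta u+u=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{1.1}$$
Put $V:=H^1_0(\Omega)$, $a(w,v):=\varepsilon^2(\nabla w,\nabla v)+(w,v)$, and $|||v|||^2:=a(v,v)$. For a mesh $\mathcal T$, let $V_{\mathcal T}\subset V$ be the Lagrange space of degree $p\ge1$. The Galerkin solution $u_{\mathcal T}\in V_{\mathcal T}$ satisfies $a(u_{\mathcal T},v)=(f,v)$ for all $v\in V_{\mathcal T}$.

A layer $e^{-x_1/\varepsilon}$ has energy norm of order $\varepsilon^{1/2}$. A small energy error is therefore compatible with layers that are not resolved at all. This led Lin and Stynes [LS12] to the *balanced norm*
$$\|v\|_b^2:=\varepsilon\|\nabla v\|^2+\|v\|^2 ,$$
in which both the layers and the smooth part of $u$ have size one. Let $E(\mathcal T)^2:=\|u-u_{\mathcal T}\|_b^2+\operatorname{osc}(\mathcal T)^2$, where osc measures the polynomial approximability of $f$. We have two goals. The first is a computable estimator with
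$$\eta(\mathcal T)\simeq E(\mathcal T). \tag{1.2}$$
The second is an adaptive algorithm whose meshes $\mathcal T_\ell$ are *instance optimal*: for every admissible mesh $\mathcal T_*$,
$$N(\mathcal T_*)\le c\,N(\mathcal T_\ell)\quad\Longrightarrow\quad E(\mathcal T_\ell)\le C\,E(\mathcal T_*). \tag{1.3}$$
Here $N$ counts bisections. All constants must be independent of $\varepsilon$ and $f$.

In the energy norm, robust estimators go back to Verfürth [Ve98]. Smears and Vohralík [SV20] obtained guaranteed ones for arbitrary order on isotropic meshes, and Tantardini and Verfürth [TV21] obtained error-dominated oscillation. In the balanced norm, one line of work changes the discretization [LS12, HK17]. The other proves a priori bounds for the Galerkin method on meshes built from knowledge of the layers [RS15a, MX16, ZL20]. We know of no robust two-sided estimator for the Galerkin method in this norm.

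Concerning adaptivity, Stevenson [St05] proved $\varepsilon$-uniform convergence in the energy norm for isotropic refinement. Instance optimality without coarsening was proved for the two-dimensional Poisson problem by Diening, Kreuzer, and Stevenson [DKS16]. The rate optimality results [CKNS08, Ga26, Li26] are not concerned with uniformity in $\varepsilon$. Tensor product wavelet methods give optimal rates in the energy norm on the cube [DSS09]. Adaptive generation of layer-adapted meshes has been analyzed in one dimension [CK11] and studied computationally in [HM23]. Parameter-uniform convergence of adaptive refinement is among the open questions collected by Roos and Stynes [RS15b].

In this work, we prove the following.

* On any shape-regular simplicial mesh, an explicit estimator satisfies (1.2) and is locally efficient (Theorem 3.1). On bisection meshes with an $H^1$-stable $L^2$-projection, (1.3) holds (Theorem 3.4).
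* On anisotropic tensor product meshes of $(0,1)^d$, both (1.2) and (1.3) hold with constants depending only on $d$ and $p$ (Theorems 4.1 and 4.5).
* The anisotropic method satisfies
$$\|u-u_{\mathcal T_\ell}\|_b\lesssim N(\mathcal T_\ell)^{-p}\|f\|_{H^{p+2}(\Omega)}\quad\text{whenever}\quad N(\mathcal T_\ell)\ge C(1+|\log\varepsilon|) \tag{1.4}$$
(Theorem 4.6). Since $\dim V_{\mathcal T_\ell}\lesssim N(\mathcal T_\ell)^d$, this is the order $p/d$ in terms of degrees of freedom.

The starting point is the splitting of the residual into a flux part and a potential part in [SV20]. For the balanced norm, the potential part must be taken in $H^1_0(\Omega)$. The cost of making it conforming is a new term in the estimator, the jump of the element residual. The use of the $L^2$-projection for balanced estimates comes from [RS15a, MX16], and its link with quasi-optimality is analogous to the parabolic result [TV16]. The marking rule is modelled on the modified errors of tree approximation [BD04, Bi18].

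We treat only constant coefficients. Our constants depend on $p$ and are not explicit. The anisotropic results are restricted to tensor product meshes of the cube, and their size is measured by the number of mesh hyperplanes. We do not claim linear computational cost.

## 2 Stability in the balanced norm and the adaptive algorithm

### 2.1 Notation

We write $e:=u-u_{\mathcal T}$ and $R(v):=(f,v)-a(u_{\mathcal T},v)=a(e,v)$. The data are measured in
$$\|g\|_D^2:=\|g\|_b^2+\|g\|_{\partial\Omega}^2,\qquad g\in H^1(\Omega).$$
An additional subscript restricts the integrals to a subset. Constants in $\lesssim$ and $\simeq$ depend only on $\Omega$, $d$, and $p$. For simplicial meshes they may also depend on the shape regularity, and in Section 3.4 on the initial mesh and on the constant in (2.1).

### 2.2 Splitting of the residual

For a linear functional $L$ and a subspace $W\subset V$, define the seminorm
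$$|L|_W:=\inf\big\{\|g\|_b+\gamma:\ g\in V,\ \ |L(v)-(g,v)|\le\gamma\,\varepsilon^{1/2}|||v|||\ \ \forall v\in W\big\}.$$
We call $W$ *stable* if $W=V$, or if $W$ is finite-dimensional and the $L^2$-orthogonal projection $Q_W$ onto $W$ satisfies
$$\|\nabla Q_Wv\|\lesssim\|\nabla v\|\qquad\forall v\in V. \tag{2.1}$$

**Lemma 2.1 (Stability in the balanced norm).**

(a) If $W$ is stable and $w\in W$ satisfies $a(w,\cdot)=L$ on $W$, then $\|w\|_b\lesssim|L|_W$.

(b) If $V_{\mathcal T}$ is stable, then $\|u-u_{\mathcal T}\|_b\lesssim\min_{v\in V_{\mathcal T}}\|u-v\|_b$.

(c) For $g\in H^1(\Omega)$, there holds $|(g,\cdot)|_V\lesssim\|g\|_D$.

(d) If $Q$ is an $L^2$-orthogonal projection that maps $V$ into $V$ and satisfies (2.1), then $|L\circ Q|_V\lesssim|L|_V$.

*Proof.* (a) Let $(g,\gamma)$ be as in the definition, and put $y:=w-Q_Wg$, with $Q_Vg=g$. For $v\in W$,
$$a(y,v)=L(v)-(g,v)-\varepsilon^2(\nabla Q_Wg,\nabla v).$$
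Hence $\|y\|_b\le\varepsilon^{-1/2}|||y|||\le\gamma+\varepsilon^{1/2}\|\nabla Q_Wg\|$, and (2.1) gives the claim.

(b) Choosing $g=y$ shows that $|a(y,\cdot)|_V\le2\|y\|_b$ for $y\in V$. By (a), the Galerkin projection is bounded in $\|\cdot\|_b$.

(c) Let $\chi:=\min\{1,\operatorname{dist}(\cdot,\partial\Omega)/\varepsilon\}$. On the strip $\Sigma:=\{\chi<1\}$, integration transversally to the Lipschitz boundary gives
$$\|g\|_\Sigma^2\lesssim\varepsilon\|g\|^2_{\partial\Omega}+\varepsilon^2\|\nabla g\|^2\le\varepsilon\|g\|_D^2.$$
Thus $\|\chi g\|_b+\varepsilon^{-1/2}\|(1-\chi)g\|\lesssim\|g\|_D$, and $\chi g\in V$.

(d) Use $(g,Qv)=(Qg,v)$, $\|Qg\|_b\lesssim\|g\|_b$, and $|||Qv|||\lesssim|||v|||$. ∎

### 2.3 The adaptive algorithm

In both of our settings, an admissible mesh is a set of *cells* obtained from an initial mesh $\mathcal T_0$ by bisections. Let $B(\mathcal T)$ be the set of cells bisected on the way from $\mathcal T_0$ to $\mathcal T$, and let $N(\mathcal T):=\#B(\mathcal T)$. Given indicators $\eta_K(\mathcal T)$ and a set $Z$ of cells, put
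$$\eta(\mathcal T;Z)^2:=\sum_{K\in\mathcal T\cap Z}\eta_K(\mathcal T)^2,\qquad \eta(\mathcal T):=\eta(\mathcal T;\mathcal T).$$

**Algorithm 2.2.** Fix $\theta\in[0,1)$. Every cell carries a counter, which is zero when the cell is created. For $\ell=0,1,\dots$:

1. Compute $u_{\mathcal T_\ell}$ and the indicators $\eta_K=\eta_K(\mathcal T_\ell)$. Stop if they all vanish.
2. Find $t_\ell\in(0,\max_K\eta_K^2]$ such that $\sum_K(\eta_K^2-t_\ell)_+=\theta\,\eta(\mathcal T_\ell)^2$.
3. Add $\min\{1,\eta_K^2/t_\ell\}$ to the counter of each $K\in\mathcal T_\ell$. Let $\mathcal M_\ell$ be the set of cells of $\mathcal T_\ell$ whose counter is at least one.
4. Let $\mathcal T_{\ell+1}$ be the coarsest admissible refinement of $\mathcal T_\ell$ in which the cells of $\mathcal M_\ell$ are bisected.

The value $\theta=0$, which gives $t_\ell=\max_K\eta_K^2$, is allowed in all our results.

**Lemma 2.3 (Criterion for instance optimality).** Assume the following.

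(A1) $N(\mathcal T_\ell)\le C_1\sum_{k<\ell}\#\mathcal M_k$.

(A2) For every admissible $\mathcal T_*$, there is a set $Z_*$ of at most $C_2N(\mathcal T_*)$ cells such that $\eta(\mathcal T)^2\le C_3\big(\eta(\mathcal T;Z_*)^2+E(\mathcal T_*)^2\big)$ for all admissible $\mathcal T$.

(A3) $E(\mathcal T')\le C_4\,\eta(\mathcal T)$ whenever $\mathcal T'$ is an admissible refinement of $\mathcal T$.

If $\theta\le1/(2C_3)$, then (1.3) holds for all $\ell\ge1$, with $c=1/(8C_1C_2C_3)$ and $C=2C_3^{1/2}C_4$.

*Proof.* Put $s:=\sum_{k<\ell}1/t_k$ and $S:=\sum_{k<\ell}\eta(\mathcal T_k)^2/t_k$. The counters have received at most $S$ in total. A marked cell has received at least one and is marked only once. Hence $N(\mathcal T_\ell)\le C_1S$.

No counter exceeds two, and $\eta_K^2/t=\min\{1,\eta_K^2/t\}+(\eta_K^2-t)_+/t$. Therefore
$$\sum_{k<\ell}\eta(\mathcal T_k;Z_*)^2/t_k\le2\,\#Z_*+\theta S .$$
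Divide (A2) for $\mathcal T_k$ by $t_k$ and sum over $k<\ell$. If $N(\mathcal T_*)\le cN(\mathcal T_\ell)\le cC_1S$, this gives
$$S\le 2C_2C_3N(\mathcal T_*)+C_3\theta S+C_3sE(\mathcal T_*)^2\le\tfrac34S+C_3sE(\mathcal T_*)^2 .$$
Thus $\min_{k<\ell}\eta(\mathcal T_k)^2\le S/s\le4C_3E(\mathcal T_*)^2$, and (A3) concludes the proof. ∎

## 3 A robust a posteriori error estimate on simplicial meshes

### 3.1 Construction of the estimator

Let $d\ge2$, and let $\mathcal T$ be a conforming, shape-regular simplicial mesh. We denote by $\omega_K$ the union of the elements touching $K$, and by $\widetilde\omega_K$ the union of those touching $\omega_K$. Both symbols also denote the corresponding sets of elements. We call $K$ *small* if $h_K\le\varepsilon$, and *large* otherwise. Set
$$m_K:=\min\{h_K,\varepsilon\},\qquad\beta_K^2:=\begin{cases}h_K^2\varepsilon^{-3}&K\text{ small},\\ 1+\varepsilon h_K^{-2}&K\text{ large}.\end{cases}$$
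Neighboring elements have comparable $h_K$, $m_K$, and $\beta_K$.

Let $\Lambda$ be the Scott–Zhang projector [SZ90] onto the continuous piecewise polynomials of degree $p$, without boundary conditions. We average over a boundary face for nodes on $\partial\Omega$, and over an element for all other nodes. By scaling and $h_K\lesssim1$,
$$\|g-\Lambda g\|_K\lesssim h_K\|\nabla g\|_{\omega_K},\qquad\|g-\Lambda g\|_{D,K}\lesssim\|g\|_{D,\omega_K}. \tag{3.1}$$
Moreover, $\Lambda g=g$ on $K$ if $g\in H^1(\Omega)$ is a polynomial of degree $p$ on each element of $\omega_K$. Define
$$\xi:=f-\Lambda f,\qquad r|_K:=\Lambda f-u_{\mathcal T}+\varepsilon^2\Delta u_{\mathcal T},\qquad\operatorname{osc}(\mathcal T):=\|\xi\|_D .$$
By (3.1), $\operatorname{osc}(\mathcal T)$ is equivalent to the best approximation error of $f$ in $\|\cdot\|_D$. Since $\Lambda\xi=0$, we also have
$$\|\xi\|_K\lesssim h_K\|\nabla\xi\|_{\omega_K}. \tag{3.2}$$
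Let $[\cdot]$ denote the jump across a face, with $[r]:=r$ on $\partial\Omega$. The indicators are
$$\eta_K^2:=\beta_K^2\|r\|_K^2+\Big(\frac{m_K}{\varepsilon}\Big)^3\|[r]\|_{\partial K}^2+\varepsilon m_K\|[\partial_nu_{\mathcal T}]\|^2_{\partial K\setminus\partial\Omega}+\|\xi\|_{D,K}^2 . \tag{3.3}$$
In Sections 3.2 and 3.3 we abbreviate $\eta(Z):=\eta(\mathcal T;Z)$.

**Theorem 3.1 (Reliability, local efficiency, and robustness).** For every shape-regular mesh $\mathcal T$ and every $K\in\mathcal T$,
$$\|u-u_{\mathcal T}\|_b\lesssim\eta(\mathcal T),\qquad\eta_K\lesssim\|u-u_{\mathcal T}\|_{b,\widetilde\omega_K}+\|\xi\|_{D,\widetilde\omega_K}.$$
In particular, (1.2) holds.

The stability of $V_{\mathcal T}$ is not needed for this theorem.

### 3.2 Reliability

**Lemma 3.2 (Conforming part of the element residual).** There is a splitting $r=g+G$ with $g\in V$, $g=0$ on the small elements, and
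$$\beta_K^2\|g\|_K^2+\varepsilon\|\nabla g\|_K^2+m_K^2\varepsilon^{-3}\|G\|_K^2\lesssim\eta(\omega_K)^2\qquad\forall K\in\mathcal T.$$

*Proof.* Define $r^c\in V_{\mathcal T}$ by averaging $r$ at the interior Lagrange nodes that belong to large elements only. Set all other nodal values to zero, and put $q:=r-r^c$. We claim that
$$\|q\|_K^2\lesssim h_K\,\eta(\omega_K)^2\qquad\text{for large }K. \tag{3.4}$$
If $\omega_K$ contains only large elements, this is the usual bound of the averaging error by the jumps $h_K\|[r]\|_F^2$ [KP03]. Otherwise $h_K\simeq\varepsilon$ and $\beta_K^2\simeq\varepsilon^{-1}$, so that $\|q\|_K^2\lesssim\|r\|_{\omega_K}^2\lesssim\varepsilon\,\eta(\omega_K)^2$.

Let $\chi:=\min\{1,\operatorname{dist}(\cdot,\partial K)/\varepsilon\}$ on large $K$, and $\chi:=0$ on small $K$. Put $g:=r^c+\chi q$ and $G:=(1-\chi)q$. On small elements, $g=0$ and $G=r$, and the bound is immediate.

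On a large element, $q$ is a polynomial, so $\|q\|^2_{K\cap\{\chi<1\}}\lesssim(\varepsilon/h_K)\|q\|_K^2$. With the inverse inequality, the left-hand side of the claim is then bounded by a multiple of
$$\beta_K^2\|r\|_K^2+(\beta_K^2+h_K^{-1})\|q\|_K^2.$$
We conclude by (3.4), since $h_K\beta_K^2=h_K+\varepsilon/h_K\lesssim1$. ∎

For each interior Lagrange node $x$, let $\varphi_x$ be the nodal basis function, and choose an element $K_x\ni x$. Let $\vartheta_x$ be the product of the bubble of $K_x$ with a polynomial of degree $p$, chosen so that $(\vartheta_x,q)=q(x)$ for all $q\in\mathbb P_p(K_x)$. Put
$$\Pi v:=\sum_x(v,\vartheta_x)\varphi_x,\qquad\Pi^*g:=\sum_x(g,\varphi_x)\vartheta_x\in V .$$
Scaling and the Poincaré, Friedrichs, and multiplicative trace inequalities give, as in [Ve98], for $v\in V$ and $g\in L^2(\Omega)$,
$$\|v-\Pi v\|_K+m_K^{1/2}\|v-\Pi v\|_{\partial K}\lesssim\frac{m_K}{\varepsilon}|||v|||_{\omega_K},\qquad \|\Pi^*g\|_{b,K}^2\lesssim\Big(1+\frac{\varepsilon}{h_K^2}\Big)\|g\|^2_{\omega_K}. \tag{3.5}$$
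Also, $\Pi v=v$ on $K$ if $v\in V$ is a polynomial of degree $p$ on each element of $\omega_K$.

**Lemma 3.3 (Localized bound on the residual).** Let $Z\subset\mathcal T$ and $W\subset V$ be such that $v-\Pi v$ vanishes outside the elements of $Z$ for every $v\in W$. Let $\widetilde Z:=\bigcup_{K\in Z}\widetilde\omega_K$. Then
$$|R|_W\lesssim\eta(\widetilde Z)+\operatorname{osc}(\mathcal T).$$

*Proof.* Let $\zeta$ be the sum of the hat functions of the vertices of the elements in $Z$. Let $v\in W$ and $w:=v-\Pi v$, so that $w=\zeta w$. Galerkin orthogonality and integration by parts give
$$R(v)=R(w)=(\xi-\Pi^*\xi,v)+(\zeta g-\Pi^*(\zeta g),v)+(G,w)-\varepsilon^2\sum_{F\not\subset\partial\Omega}([\partial_nu_{\mathcal T}],w)_F .$$
The seminorm of the first term is $\lesssim\|\xi\|_D$, by Lemma 2.1(c), (3.5), and (3.2).

In the second term, $\zeta g-\Pi^*(\zeta g)$ belongs to $V$. Its balanced norm is $\lesssim\eta(\widetilde Z)$, by (3.5), Lemma 3.2, and $|\nabla\zeta|\lesssim h_K^{-1}$ on each $K$.

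By (3.5), Lemma 3.2, and (3.3), the last two terms are $\lesssim\varepsilon^{1/2}\eta(\widetilde Z)|||v|||$ in modulus. ∎

With $W=V$ and $Z=\mathcal T$, Lemmas 3.3 and 2.1(a) prove the upper bound of Theorem 3.1.

### 3.3 Local efficiency

*Proof of the lower bound in Theorem 3.1.* We write $h,m,\beta$ for $h_K,m_K,\beta_K$.

*Step 1: the element residual.* Testing $R=a(e,\cdot)$ with $r$ times the bubble of $K$ gives
$$\|r\|_K\lesssim\varepsilon^2h^{-1}\|\nabla e\|_K+\|e\|_K+\|\xi\|_K. \tag{3.6}$$
Next, we have
$$\|e\|_K\lesssim(h+\varepsilon^2/h)\|\nabla e\|_{\omega_K}.$$
If $K$ has a vertex on $\partial\Omega$, this is the Friedrichs inequality. Otherwise, let $\psi$ be the hat function of a vertex of $K$. Galerkin orthogonality gives $(e,\psi)=-\varepsilon^2(\nabla e,\nabla\psi)$, and the bound follows from the Poincaré inequality with the $\psi$-weighted mean.

Together with (3.2), this yields
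$$\|r\|_K\lesssim(h+\varepsilon^2/h)\|\nabla e\|_{\omega_K}+h\|\nabla\xi\|_{\omega_K}.$$
For small $K$, multiply this inequality by $h\varepsilon^{-3/2}$. For large $K$, multiply it by $\varepsilon^{1/2}/h$ and add (3.6). In both cases,
$$\beta\|r\|_K\lesssim\|e\|_{b,\omega_K}+\|\xi\|_{b,\omega_K}. \tag{3.7}$$

*Step 2: the face terms.* We use squeezed face bubbles as in [Ve98], but with a profile of mean value zero. Let $F$ be a face of $K$. Take orthogonal coordinates $(x',t)$ with $F\subset\{t=0\}$ and $K\subset\{t\ge0\}$. Let $F'$ be $F$ shrunk by the factor $1/2$ about its barycenter, and let $b$ be the bubble of $F'$.

Choose $l\simeq m$, $l\le m$, such that $F'\times(-l,l)$ lies in the two elements sharing $F$. If $F\subset\partial\Omega$, we only require $F'\times(0,l)\subset K$. For $q\in\mathbb P_p(F)$ and a fixed $\mu\in C_c^\infty(-1,1)$, set
$$v:=b(x')\,q(x')\,\mu(t/l),\qquad\text{so that}\qquad\|v\|+l\|\nabla v\|\lesssim l^{1/2}\|q\|_F.$$
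Let $\mu_+$ and $\mu_-$ be the integrals of $\mu$ over $(0,1)$ and $(-1,0)$. If $y$ is elementwise $H^1$, with traces $y_\pm$ on $F$, then
$$(y,v)=l\,(\mu_+y_++\mu_-y_-,\,bq)_{F'}+O\big(l^{3/2}\|\nabla y\|\,\|q\|_F\big), \tag{3.8}$$
where the gradient is taken on the elements sharing $F$. We insert (3.8), for $y=e,\xi,r$, into
$$(r,v)-\varepsilon^2\mu(0)([\partial_nu_{\mathcal T}],bq)_{F'}=\varepsilon^2(\nabla e,\nabla v)+(e,v)-(\xi,v).$$

For an interior face, take $\mu_-=-\mu_+$. The leading terms for $e$ and $\xi$ then cancel. We use $(\mu_+,\mu(0))=(1,0)$ with $q=[r]$, and $(\mu_+,\mu(0))=(0,1)$ with $q=[\partial_nu_{\mathcal T}]$. For a boundary face, take $\mu$ supported in $(0,1)$ with $\mu_+=1$, take $q=r|_F$, and use $e|_F=0$.

Since $(q,bq)_{F'}\simeq\|q\|_F^2$ and $l\le\varepsilon$, we obtain
$$l\|[r]\|_F+\varepsilon^2\|[\partial_nu_{\mathcal T}]\|_{F\setminus\partial\Omega}\lesssim\varepsilon^2l^{-1/2}\|\nabla e\|_{\omega_K}+l^{3/2}\big(\|\nabla\xi\|_{\omega_K}+h^{-1}\|r\|_{\omega_K}\big)+l\|\xi\|_{F\cap\partial\Omega}.$$
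Multiply by $l^{1/2}\varepsilon^{-3/2}$ and note that $l^2\varepsilon^{-3/2}h^{-1}\le\beta$. Then (3.7), applied to the elements of $\omega_K$, finishes the proof. ∎

### 3.4 Instance optimality

Let the admissible meshes be the conforming newest vertex bisection refinements of a mesh $\mathcal T_0$ that satisfies the matching condition of [St08]. They are uniformly shape regular, the overlay of two of them is admissible, and (A1) holds [St08, CKNS08].

We assume that the spaces $V_{\mathcal T}$ satisfy (2.1) uniformly. By [DST21, DST23], this is true for all $p\ge1$ and $d\le6$ if, for example, the bisection is initialized by a $(d+1)$-coloring of the vertices of $\mathcal T_0$.

**Theorem 3.4 (Robust instance optimality on simplicial meshes).** Under these assumptions, there are $\theta_0,c,C>0$, independent of $\varepsilon$ and $f$, such that Algorithm 2.2 with the indicators (3.3) and $\theta\le\theta_0$ satisfies (1.3).

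*Proof.* Property (A3) follows from Lemma 2.1(b), (3.1), and Theorem 3.1.

For (A2), let $\mathcal T'$ be the overlay of $\mathcal T$ and $\mathcal T_*$. Let $Z$ be the set of those $K\in\mathcal T$ for which $\omega_K$ contains an element of $B(\mathcal T_*)$. For $K\notin Z$, every piecewise polynomial on $\mathcal T'$ is a polynomial on each element of $\omega_K$. Hence Lemma 3.3 applies with $W=V_{\mathcal T'}$. By Lemma 2.1(a) and (b),
$$\|e\|_b\le\|u-u_{\mathcal T'}\|_b+\|u_{\mathcal T'}-u_{\mathcal T}\|_b\lesssim E(\mathcal T_*)+\eta(\mathcal T;\widetilde Z)+\operatorname{osc}(\mathcal T).$$
Let $\xi_*$ be the data error on $\mathcal T_*$. On $K\notin Z$ we have $\xi=\xi_*-\Lambda\xi_*$, so (3.1) gives
$$\operatorname{osc}(\mathcal T)\lesssim\eta(\mathcal T;Z)+\operatorname{osc}(\mathcal T_*).$$
With the lower bound of Theorem 3.1, we get $\eta(\mathcal T)\lesssim\eta(\mathcal T;\widetilde Z)+E(\mathcal T_*)$.

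Let $Z_*$ consist of all simplices that lie, in some admissible mesh, within three layers of a simplex $K_*\in B(\mathcal T_*)$. Then $\widetilde Z\subset Z_*$ for every $\mathcal T$. Such a simplex has diameter $\simeq h_{K_*}$ and distance $\lesssim h_{K_*}$ from $K_*$. Only boundedly many generations qualify, each with boundedly many such simplices. Hence $\#Z_*\lesssim N(\mathcal T_*)$, and Lemma 2.3 applies. ∎

## 4 Anisotropic refinement

### 4.1 Construction of the estimator

Let now $\Omega=(0,1)^d$, $d\ge1$. An admissible mesh is a tuple $\mathcal T=(\tau_1,\dots,\tau_d)$. Each $\tau_i$ is a partition of $(0,1)$ into dyadic intervals in which adjacent lengths differ by a factor of at most two. The cells are the pairs $(i,K)$ with $K\in\tau_i$. In $\mathcal T_0$, each $\tau_i$ consists of the two halves of $(0,1)$.

A bisection thus inserts one mesh hyperplane, and the aspect ratios are unrestricted. Overlays of admissible meshes are admissible, and (A1) holds by Lemma A.2.

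Let $X(\tau_i)\subset H^1_0(0,1)$ be the space of continuous piecewise polynomials of degree $p$, and let $V_{\mathcal T}:=\bigotimes_iX(\tau_i)$. Let $Q_i$ be the $L^2$-projection onto $X(\tau_i)$, acting in the variable $x_i$. It commutes with $Q_j$ and $\partial_j$ for $j\ne i$. By Lemma A.1, each $Q_i$ satisfies (2.1), and so does $Q:=Q_1\cdots Q_d$. Hence all spaces $V_{\mathcal T}$ are stable.

A node $z$ always comes with its direction $i$. Let $\psi_z$ be its hat function, $\omega_z$ the support of $\psi_z$, and $h_z:=|\omega_z|$. Put
$$\Omega_z:=\{x\in\Omega:x_i\in\omega_z\},\qquad F_z:=\{x\in\overline\Omega:x_i=z\},\qquad\Gamma_z:=\{x\in\partial\Omega:\psi_z(x_i)>0\},$$
and $\|g\|_z^2:=\|g\|_{b,\Omega_z}^2+\|g\|_{\Gamma_z}^2$.

For an interior node, let $P_z$ be the $L^2(\omega_z)$-projection onto $\mathbb P_p(\omega_z)$, acting in $x_i$. For $z\in\{0,1\}$, let $P_z:=0$. Set $\xi_z:=f-P_zf$. We call $z$ *exceptional* if $z\in\{0,1\}$ and $h_z\le\varepsilon$. Define
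$$j_z^2:=\varepsilon h_z\|[\partial_iu_{\mathcal T}]\|_{F_z}^2+\varepsilon h_z^3\|[\partial_i^2u_{\mathcal T}]\|^2_{F_z},\qquad o_z:=\begin{cases}h_z\varepsilon^{-3/2}\|f\|_{\Omega_z}&z\text{ exceptional},\\ \|\xi_z\|_z&\text{otherwise}.\end{cases}$$
For $z\in\{0,1\}$, the first jump is zero and the second one is the trace. Finally,
$$\eta_{(i,K)}^2:=\sum_{z\in\partial K}(j_z^2+o_z^2),\qquad\operatorname{osc}(\mathcal T)^2:=\sum_zo_z^2 . \tag{4.1}$$
Directional indicators of a similar kind appear in the maximum norm estimates of Kopteva [Ko08].

**Theorem 4.1 (Robust estimate on anisotropic meshes).** For every admissible mesh $\mathcal T$ and every node $z$ in direction $i$,
$$\|u-u_{\mathcal T}\|_b\lesssim\eta(\mathcal T),\qquad j_z\lesssim\varepsilon^{1/2}\|\partial_i(u-u_{\mathcal T})\|_{\Omega_z}+o_z .$$
The constants depend only on $d$ and $p$. In particular, (1.2) holds.

We shall use the inequality
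$$\varepsilon^{1/2}\min\{h_z\varepsilon^{-2},h_z^{-1}\}\,\|\xi_z\|_{\Omega_z}\lesssim o_z\lesssim\|\xi_z\|_z. \tag{4.2}$$
At interior nodes, it follows from the Poincaré inequality in $x_i$. At boundary nodes, it follows from $\|f\|_{\Omega_z}\lesssim h_z^{1/2}\|f\|_{F_z}+h_z\|\partial_if\|_{\Omega_z}$.

### 4.2 Reliability

**Lemma 4.2 (Data term).** The functional $v\mapsto(f,v-Qv)$ has seminorm $|\cdot|_V\lesssim\operatorname{osc}(\mathcal T)$.

*Proof.* We have $I-Q=\sum_i(I-Q_i)Q_1\cdots Q_{i-1}$. By Lemma 2.1(d), it suffices to treat $v\mapsto(f,v-Q_iv)$ for one direction $i$.

For $K=(z,z')\in\tau_i$, let $P_K$ be the $L^2(K)$-projection onto $\mathbb P_p(K)$. Let $I_K$ be a Lagrange interpolant of degree $p$ whose nodes include $z$ and $z'$. Define $B_Ky:=(I-I_K)(\psi_zP_Ky)$, extended by zero. It vanishes at $z$ and $z'$, and
$$\|B_Ky\|_K+h_K\|(B_Ky)'\|_K\lesssim\|y\|_K.$$
All these operators act in $x_i$.

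On $K$, the function $\sum_z\psi_zP_zf$ equals $P_{z'}f+\psi_zP_K(\xi_{z'}-\xi_z)$. It vanishes for $x_i\in\{0,1\}$. Its piecewise interpolant $s$ therefore satisfies $Q_is=s$, and
$$f=s+\sum_z\psi_z\xi_z+\sum_{K=(z,z')}B_K(\xi_{z'}-\xi_z).$$
Write $f-s=g+G$, where $G$ collects the terms containing $\xi_z$ for exceptional $z$.

Then $g\in H^1(\Omega)$. For the non-exceptional nodes, $\varepsilon^{1/2}h_z^{-1}\|\xi_z\|_{\Omega_z}\lesssim o_z$, by the Poincaré inequality at interior nodes and by (4.2) at boundary nodes. Hence $\|g\|_D\lesssim\operatorname{osc}(\mathcal T)$, and Lemma 2.1(c) and (d) bound the functional $(g,v-Q_iv)$.

Let $h$ denote the piecewise constant mesh size of $\tau_i$. The definition of $o_z$ gives $\|hG\|\lesssim\varepsilon^{3/2}\operatorname{osc}(\mathcal T)$. By Lemma A.1,
$$|(G,v-Q_iv)|\lesssim\|hG\|\,\|\partial_iv\|\lesssim\varepsilon^{1/2}\operatorname{osc}(\mathcal T)|||v|||. \qquad∎$$

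Given an admissible $\mathcal T_*$ and $k\ge1$, let $Z_k$ be the set of cells of $\mathcal T$ that lie at most $k$ places away, in the same partition, from a cell of $\mathcal T\cap B(\mathcal T_*)$.

**Lemma 4.3 (Almost local bound on the residual).** There holds $|R|_V\lesssim\eta(\mathcal T)$. If $\mathcal T'$ is the overlay of $\mathcal T$ and $\mathcal T_*$, then, with a constant independent of $k$,
$$|R|_{V_{\mathcal T'}}\lesssim\operatorname{osc}(\mathcal T)+\eta(\mathcal T;Z_k)+2^{-k/2}\eta(\mathcal T).$$

*Proof.* Let $v\in V$. We have $R(v)=R(v-Qv)$ and $(u_{\mathcal T},v-Qv)=0$. For $j\ne i$, the operator $Q_j$ is self-adjoint, commutes with $\partial_iQ_i$, and fixes $\partial_iu_{\mathcal T}$. Therefore
$$R(v)=(f,v-Qv)-\varepsilon^2\sum_i(\partial_iu_{\mathcal T},\partial_iw_i),\qquad w_i:=v-Q_iv. \tag{4.3}$$
The first term is covered by Lemma 4.2.

In the $i$-th term of the sum, freeze the other variables, and write $U$ and $w$ for the resulting functions of $x_i$. With $U''$ taken elementwise,
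$$-(U',w')=\sum_z[U'](z)\,w(z)+(U'',w).$$
For each node $z$, subtract from $U''$ the function $\pm[U''](z)\psi_z$, restricted to one interval adjacent to $z$. With the appropriate signs, this removes all jumps and both boundary values. The result lies in $X(\tau_i)$ and is thus orthogonal to $w$. Using the trace inequality for $w(z)$ and integrating over the other variables, we find
$$\varepsilon^2|(\partial_iu_{\mathcal T},\partial_iw_i)|\lesssim\varepsilon^{3/2}\sum_zj_z\big(\|\partial_iw_i\|_{\Omega_z}+h_z^{-1}\|w_i\|_{\Omega_z}\big).$$
By Lemma A.1, the $\ell^2$-norm of the brackets is $\lesssim\|\partial_iv\|\le\varepsilon^{-1}|||v|||$. This proves the first claim.

If $v\in V_{\mathcal T'}$, then $v$ is a polynomial in $x_i$ on each interval of $\tau_i$ that is not in $B(\mathcal T_*)$. By Lemma A.1, the $\ell^2$-norm of the brackets, taken over the nodes that are not endpoints of cells in $Z_k$, is then $\lesssim2^{-k/2}\varepsilon^{-1}|||v|||$. This proves the second claim. ∎

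Together with Lemma 2.1(a), this gives the upper bound of Theorem 4.1.

### 4.3 Local efficiency

*Proof of the lower bound in Theorem 4.1.* Expand all functions in the orthonormal sine basis of the variables $x_j$, $j\ne i$. For $d=1$, there is a single mode, with eigenvalue zero.

Fix a mode with eigenvalue $\lambda$, and put $\kappa^2:=1+\varepsilon^2\lambda$. Let $U$, $y$, $\kappa^2\phi$, and $\kappa^2P$ be the coefficients of $u_{\mathcal T}$, $e$, $f$, and $P_zf$, respectively. Rescale $\omega_z$ to an interval $\omega$ of unit length, which leaves finitely many possible geometries. With $\alpha:=\varepsilon/(\kappa h_z)$, equation (1.1) gives, in the sense of distributions,
$$U-\alpha^2U''=\phi-y+\alpha^2y''\quad\text{on }\omega. \tag{4.4}$$
Let $\Phi$ consist of the functions $\varphi\in H^1_0(\omega)$ with $\|\varphi'\|=1$. If $z$ is an interior node, we also require that $\varphi$ be orthogonal to $\mathbb P_p(\omega)$. For $t\in[0,1]$, set
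$$n_t(U):=\sup_{\varphi\in\Phi}\langle(1-t)U-tU'',\varphi\rangle .$$
Test (4.4) with $\varphi\in\Phi$. At an interior node, we may subtract $P$ from $\phi$ and a constant from $y$. At a boundary node, $P=0$ and $y(z)=0$. For $t=\alpha^2/(1+\alpha^2)$, this gives
$$n_t(U)\lesssim\|y'\|_\omega+(1+\alpha^2)^{-1}\|\phi-P\|_\omega. \tag{4.5}$$

We claim that $|[U'](z)|+|[U''](z)|\lesssim n_t(U)$, uniformly in $t\in[0,1]$.

Let $z$ be interior. Then $n_t(U)=0$ if and only if the distribution $(1-t)U-tU''$ belongs to $\mathbb P_p(\omega)$. This forces $U$ to be smooth, and hence to lie in $\mathbb P_p(\omega)$. Thus $n_t$ is a norm on the finite-dimensional space of continuous piecewise polynomials of degree $p$ modulo $\mathbb P_p(\omega)$. It depends continuously on $t$, and the claim follows by compactness.

Let $z$ be a boundary node. Then $n_t(U)$ is the $H^{-1}$-norm of the polynomial $(1-t)U-tU''$, whose value at $z$ is $-tU''(z)$. This settles $t\ge1/2$. For $t\le1/2$, $n_t$ is a norm on $\mathbb P_p(\omega)$, and compactness applies again.

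Scaling (4.5) back, we obtain
$$h_z^{1/2}|[U'](z)|+h_z^{3/2}|[U''](z)|\lesssim\|y'\|_{\omega_z}+\frac{h_z}{\kappa^2h_z^2+\varepsilon^2}\,\|\kappa^2(\phi-P)\|_{\omega_z}.$$
The fraction is at most $\min\{h_z\varepsilon^{-2},h_z^{-1}\}$, for every mode. Parseval's identity and (4.2) finish the proof. ∎

### 4.4 Instance optimality and the uniform rate

**Lemma 4.4 (Localization of the oscillation).** Let $\mathcal N$ be the set of nodes of $\mathcal T$ that are not endpoints of cells in $\mathcal T\cap B(\mathcal T_*)$. Then $\sum_{z\in\mathcal N}o_z^2\lesssim\operatorname{osc}(\mathcal T_*)^2$.

*Proof.* Stars denote quantities on $\mathcal T_*$. For $z\in\mathcal N$, each interval adjacent to $z$ is contained in an interval of $\mathcal T_*$.

Let $z\in\{0,1\}$, so that $h_z\le h_z^*$. If $z$ is exceptional in $\mathcal T_*$, then $o_z\le o_z^*$. Otherwise, $o_z\lesssim\|f\|_z\le o_z^*$ by (4.2).

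Let $z$ be interior. Then $\omega_z\subset\omega^*_{z_*}$ for an interior node $z_*$ of $\mathcal T_*$, and $\xi_z=(I-P_z)\xi^*_{z_*}$. The projection $P_z$ is stable in the norm of $L^2(\omega_z)$ and in the seminorm of $H^1(\omega_z)$. It also commutes with derivatives and traces in the other variables. Hence $o_z\lesssim\|\xi^*_{z_*}\|_z$. We conclude by summation, since the patches $\omega_z$ have bounded overlap. ∎

**Theorem 4.5 (Robust instance optimality on anisotropic meshes).** There are $\theta_0,c,C>0$, depending only on $d$ and $p$, such that Algorithm 2.2 with the indicators (4.1) and $\theta\le\theta_0$ satisfies (1.3) for all $\varepsilon\in(0,1]$ and all $f\in H^1(\Omega)$.

*Proof.* Property (A3) follows from Lemma 2.1(b), Lemma 4.4, and Theorem 4.1.

For (A2), let $\mathcal T'$ be the overlay of $\mathcal T$ and $\mathcal T_*$. Theorem 4.1 and Lemmas 2.1, 4.3, and 4.4 give
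$$\eta(\mathcal T)\lesssim\|u-u_{\mathcal T'}\|_b+\|u_{\mathcal T'}-u_{\mathcal T}\|_b+\operatorname{osc}(\mathcal T)\lesssim E(\mathcal T_*)+\eta(\mathcal T;Z_k)+2^{-k/2}\eta(\mathcal T).$$
Fix $k=k(d,p)$ so large that the last term can be absorbed.

Let $Z_*$ consist of all cells that lie, in some admissible mesh, at most $k$ places away from a cell $K_*\in B(\mathcal T_*)$. Such a cell is a dyadic interval whose length is within a factor $2^k$ of $|K_*|$ and whose distance from $K_*$ is at most $2^{k+1}|K_*|$. Hence $\#Z_*\lesssim N(\mathcal T_*)$, and Lemma 2.3 applies. ∎

**Theorem 4.6 (Parameter-uniform convergence of order $p$).** Let $f\in H^{p+2}(\Omega)$ and $\theta\le\theta_0$. Then (1.4) holds, with constants depending only on $d$ and $p$.

*Proof.* Let $N(\mathcal T_\ell)\ge C(1+|\log\varepsilon|)$ with $C$ large enough. We can then choose $n\simeq N(\mathcal T_\ell)$, $n\ge2$, such that the mesh $\mathcal T_*$ of Proposition B.1 satisfies $N(\mathcal T_*)\le cN(\mathcal T_\ell)$. Theorem 4.5 gives
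$$E(\mathcal T_\ell)\lesssim E(\mathcal T_*)\lesssim n^{-p}\|f\|_{H^{p+2}(\Omega)}. \qquad∎$$

Each step of the algorithm bisects at least one interval, and no interval twice. If we stop as soon as $\eta(\mathcal T_\ell)\le\mathrm{tol}$, then both the number of steps and the final $N(\mathcal T_\ell)$ are
$$\lesssim1+|\log\varepsilon|+\big(\|f\|_{H^{p+2}(\Omega)}/\mathrm{tol}\big)^{1/p}.$$

## 5 Necessity of anisotropy and of the jumps of the residual

**Proposition 5.1 (Lower bound on shape-regular meshes).** In the setting of Theorem 3.1, let $f=1$. Let $\Gamma$ be the union of the boundary faces of the large elements. Then $|\Gamma|\lesssim\|u-u_{\mathcal T}\|_b^2$. Consequently, there is $c_0>0$, independent of $\varepsilon$, such that $\|u-u_{\mathcal T}\|_b\le c_0$ implies $\#\mathcal T\gtrsim\varepsilon^{1-d}$.

*Proof.* Here $\xi=0$, and $r=(I-\varepsilon^2\Delta)(1-u_{\mathcal T})$ on each element $K$. Thus $1-u_{\mathcal T}=\sum_{j\ge0}(\varepsilon^2\Delta)^jr$, which is a finite sum. On a boundary face $F$ of a large element $K$, we have $u_{\mathcal T}=0$. Inverse inequalities then give
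$$|F|^{1/2}\lesssim\|r\|_F+\varepsilon^2h_K^{-5/2}\|r\|_K\lesssim\eta_K.$$
The first claim now follows from Theorem 3.1. If the error is below a suitable constant, at least half of $\partial\Omega$ is covered by faces of diameter at most $\varepsilon$, which gives the second claim. ∎

**Remark 5.2 (The term $\|[r]\|_{\partial K}$ cannot be dropped).** Fix a mesh with maximal element size $h$, take $f=1$, and let $\varepsilon\to0$. Then $u_{\mathcal T}\to Q_{V_{\mathcal T}}1$. The squared estimator without its second term tends to $\|1-Q_{V_{\mathcal T}}1\|^2\lesssim h$, whereas $\|e\|_b\simeq1$ by Proposition 5.1 and Lemma 2.1. The reduced estimator is therefore not reliable. In the same limit, $\varepsilon^{-1/2}|||e|||\to\infty$. Rescaling an energy norm estimator by $\varepsilon^{-1/2}$ thus gives an upper bound that is not efficient.

## Appendix A: Graded partitions of the interval

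Let $\tau$ be a partition as in Section 4.1, with piecewise constant mesh size $h$. Let $Q$ be the $L^2$-projection onto $X(\tau)$. For $v\in H^1(0,1)$, let $Jv$ be the continuous piecewise polynomial of degree $p$ that matches $v$ at the nodes and whose derivative is the elementwise $L^2$-projection of $v'$. For $K\in\tau$ and $0\le s\le p$,
$$\|v-Jv\|_K\le h_K\|(v-Jv)'\|_K,\qquad\|(v-Jv)'\|_K\lesssim h_K^s\|v^{(s+1)}\|_K. \tag{A.1}$$
The proof of the next lemma follows Crouzeix and Thomée [CT87].

**Lemma A.1 (Stability and decay of the $L^2$-projection).** Let $v\in H^1_0(0,1)$ be a polynomial of degree $p$ on every interval outside a set $Y\subset\tau$, and let $w:=v-Qv$. For $k\ge0$, let $Y_k$ be the set of intervals that lie at least $k$ places away from $Y$. Then
$$\sum_{K\in Y_k}\big(\|w'\|_K^2+h_K^{-2}\|w\|_K^2\big)\lesssim2^{-k}\|v'\|^2 .$$
In particular, $\|w'\|+\|h^{-1}w\|\lesssim\|v'\|$ for all $v\in H^1_0(0,1)$.

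*Proof.* Put $\rho:=v-Jv$. It vanishes outside $Y$, and $w=\rho-Q\rho$.

On $(-1,1)$, the orthogonal complement of $\mathbb P_p\cap H^1_0$ in $\mathbb P_p$ is spanned by the derivatives $L_p'$ and $L_{p+1}'$ of the Legendre polynomials. They have opposite parity, and $\|L_n'\|^2=n(n+1)=2L_n'(1)$. An element of the complement with endpoint values $y_\pm$ therefore has squared norm
$$\frac{2\big[(p+1)(y_+^2+y_-^2)+2(-1)^{p+1}y_+y_-\big]}{p(p+1)(p+2)}.$$
For an interior node $z_j$, let $\zeta_j\in X(\tau)$ equal one at $z_j$, vanish at the other nodes, and be orthogonal to all element bubbles. Let $y_j:=(Q\rho)(z_j)$. By the formula above, the equation $(Q\rho,\zeta_j)=(\rho,\zeta_j)$ is diagonally dominant with ratio $1/(p+1)\le1/2$. It yields
$$|y_j|\le\tfrac12\max\{|y_{j-1}|,|y_{j+1}|\}+Ch_{z_j}^{1/2}b_j,\qquad b_j:=h_{z_j}^{-1}\|\rho\|_{\omega_{z_j}}.$$
Iteration gives $|y_j|\lesssim\sum_l2^{-|j-l|}h_{z_l}^{1/2}b_l$. Since $h_{z_l}\le2^{|j-l|}h_{z_j}$, it follows that
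$$h_{z_j}^{-1/2}|y_j|\lesssim\sum_l2^{-|j-l|/2}b_l .$$
Here $\sum_lb_l^2\lesssim\|v'\|^2$ by (A.1), and $b_l=0$ unless $z_l$ is an endpoint of an interval of $Y$.

On each interval, $Q\rho-\sum_jy_j\zeta_j$ is the $L^2$-projection of $\rho$ onto the bubbles. The claim now follows from inverse inequalities, (A.1), and Young's inequality for convolutions. ∎

**Lemma A.2 (Cost of the closure).** For the meshes of Section 4.1, (A1) holds with $C_1=5$.

*Proof.* Call an interval *critical* if one of its neighbors is shorter and the other is longer. Initially, no interval is critical. Treat the marked intervals one at a time.

Bisecting an interval forces the bisection of $m$ intervals on its left and $m'$ on its right, with successively doubling lengths. At least $m+m'-2$ of these were critical. No new interval is critical, since it has a sibling of equal length. Only the two intervals adjoining the bisected block can become critical.

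The number $1+m+m'$ of bisections is thus at most five plus the decrease in the number of critical intervals. Summation proves the claim. ∎

## Appendix B: A comparison mesh

**Proposition B.1 (Approximation of the layers).** Let $f\in H^{p+2}((0,1)^d)$ and $n\ge2$. There is an admissible mesh $\mathcal T_*$ with
$$N(\mathcal T_*)\lesssim n+|\log\varepsilon|,\qquad E(\mathcal T_*)\lesssim n^{-p}\|f\|_{H^{p+2}(\Omega)}.$$

*Proof.* *Step 1: the mesh.* Put $h_0:=\varepsilon n^{-p-1}$, $\gamma:=p/(p+1)$, and $\sigma(y):=y^\gamma+y^2$. Let $H$ be symmetric about $1/2$, with
$$H(x):=\max\big\{h_0,\ n^{-1}\min\{1,\varepsilon\sigma(x/\varepsilon)\}\big\},\qquad 0\le x\le1/2 .$$
In each direction, mark and refine until $h_K\le\inf_KH$ for all intervals $K$. By Lemma A.2 and symmetry, it suffices to count the dyadic intervals $K\subset(0,1/2)$ that violate this condition.

At most $\log_2(1/h_0)\lesssim|\log\varepsilon|+\log n$ of them have $0$ as an endpoint. On each of the others, $\sup_KH\le4\inf_KH<4h_K$. Their number is thus at most
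$$\int_0^{1/2}\sum_{j:\,2^{-j}>H(x)/4}2^j\,dx\le8\int_0^{1/2}\frac{dx}{H(x)}\lesssim n\Big(1+\int_0^\infty\frac{dy}{\sigma(y)}\Big)\lesssim n .$$

*Step 2: the oscillation.* All intervals have length at most $1/n$. Polynomial approximation in $x_i$ and the trace theorem bound the contribution of the interior nodes to $\operatorname{osc}(\mathcal T_*)^2$ by a multiple of $n^{-2p}\|f\|^2_{H^{p+2}}$. The boundary nodes are exceptional, and they contribute $\lesssim(h_0/\varepsilon)^3\|f\|_{H^1}^2$.

*Step 3: reduction to one dimension.* By Lemma 2.1(b) and the stability of the $Q_j$,
$$\|u-u_{\mathcal T_*}\|_b\lesssim\sum_i\|u-Q_iu\|_b.$$
Fix $i$ and expand in the sine basis of the other variables. Denote the eigenvalues by $\lambda_k$ and the coefficients by $u_k$ and $f_k$. By Lemma A.1,
$$\|u-Q_iu\|_b^2\lesssim\sum_k|u_k-Ju_k|_k^2,\qquad|v|_k^2:=\varepsilon\|v'\|^2+(1+\varepsilon\lambda_k)\|v\|^2 .$$
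Put $\kappa^2:=1+\varepsilon^2\lambda_k$, $\alpha:=\varepsilon/\kappa\le1$, and $M_k:=\|f_k\|_{H^{p+1}(0,1)}$. Then $u_k-\alpha^2u_k''=\kappa^{-2}f_k$. Extend $f_k$, solve this equation on $\mathbb R$ by the Fourier transform, and correct the boundary values. This gives
$$u_k=y_k+c_ke^{-x/\alpha}+c_k'e^{-(1-x)/\alpha},\qquad\|y_k\|_{H^{p+1}(0,1)}+|c_k|+|c_k'|\lesssim\kappa^{-2}M_k .$$

*Step 4: the smooth part.* By (A.1),
$$|y_k-Jy_k|_k^2\lesssim n^{-2p}(1+\varepsilon\lambda_k\kappa^{-4})M_k^2.$$
Let $d\ge2$ and $g\in H^1((0,1)^{d-1})$. The sum $\sum_k\varepsilon\lambda_k\kappa^{-4}|g_k|^2$ equals $\varepsilon\|\nabla w\|^2$, where $w$ solves (1.1) on $(0,1)^{d-1}$ with data $g$. By Lemma 2.1(a) and (c), it is $\lesssim\|g\|_{H^1}^2$. Apply this to $g=\partial_i^mf$, $m\le p+1$, at fixed $x_i$, and integrate in $x_i$. We obtain
$$\sum_k|y_k-Jy_k|_k^2\lesssim n^{-2p}\|f\|_{H^{p+2}}^2,$$
which is immediate for $d=1$.

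*Step 5: the layers.* By symmetry, it suffices to treat $v:=e^{-x/\alpha}$. Since $1+\varepsilon\lambda_k\le\varepsilon/\alpha^2$, (A.1) gives
$$|v-Jv|_k^2\le\kappa\sum_KA_K,\qquad A_K:=\alpha\big(1+h_K^2/\alpha^2\big)\|(v-Jv)'\|_K^2 .$$
The intervals with left endpoint below $h_0$ have length at most $2h_0$ and lie in $(0,3h_0)$. Using (A.1) with $s=0$ and $s=1$, their contribution to $\sum_KA_K$ is
$$\lesssim\big(1+(h_0/\alpha)^2\big)\min\{1,(h_0/\alpha)^3\}\lesssim(h_0/\alpha)^3=\kappa^3n^{-3p-3}.$$
On every other interval $K$, and for $x=\alpha y\in K$, we have
$$h_K/\alpha\le n^{-1}\kappa\,\sigma(y/\kappa)\le n^{-1}\kappa^{1/(p+1)}\sigma(y).$$
Using (A.1) with $s=p$, these intervals contribute
$$\lesssim n^{-2p}\kappa^2\int_0^\infty\big(\sigma(y)^{2p}+\sigma(y)^{2p+2}\big)e^{-2y}\,dy\lesssim n^{-2p}\kappa^2 .$$
Hence $|v-Jv|_k^2\lesssim\kappa^4n^{-2p}$, and therefore $|c_k|^2|v-Jv|_k^2\lesssim n^{-2p}M_k^2$. Summation over $k$ completes the proof. ∎
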